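\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}
\DeclareMathOperator{\divg}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of local decay for the damped wave equation]
{A short proof of the local decay and asymptotic profile for asymptotically
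Euclidean damped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fahs and Royer have shown that a damped wave on an asymptotically Euclidean
space is locally equal to a free wave, up to a remainder which decays faster
than free waves do in even dimensions. We give a short proof of this theorem,
with weaker weights. It uses neither Mourre theory nor a limiting absorption
principle. At time $t$ the resolvent is only considered on the line
$\Im z=1/t$. Frequencies below $t^{\e-1}$ are handled by elliptic regularity.
All the others are shown to be negligible by a virial identity and a change of
variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$. This paper is about the large time behavior of the solution of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u+Pu+a(x)\partial_tu=0 &\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=(f,g)\in H^1\times L^2,
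\end{cases}
\end{equation}
where $P=-w(x)^{-1}\Delta_G$ and $\Delta_G=\divg G(x)\nabla$. All the
coefficients are real and smooth. The symmetric matrix $G$ and the density $w$
are uniformly positive, and $a\geq0$. With $\jx=(1+|x|^2)^{1/2}$, we assume that
for some $\rho_0\in\,]0,1]$ and all $\alpha\in\N^d$,
\begin{equation}\label{hyp}
|\partial^\alpha(G-\Id)|+|\partial^\alpha(w-1)|+\jx|\partial^\alpha a|
\leq C_\alpha\jx^{-\rho_0-|\alpha|}.
\end{equation}
The classical trajectories $(x(t),\xi(t))$ are those of the Hamiltonian
$p(x,\xi)=w(x)^{-1}G(x)\xi\cdot\xi$, and the damping condition is that
\begin{equation}\label{damping}
\text{every trajectory in $p^{-1}(1)$ with $\sup_{t\in\R}|x(t)|<\infty$ meets
the region $\{a>0\}$.}
\end{equation}

The model is the free equation, for which $G=\Id$, $w=1$ and $a=0$. For
compactly supported data, its solution vanishes on any given ball after a finite
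time if $d$ is odd. If $d$ is even, the contributions of $f$ and $g$ decay
locally like $t^{-d}$ and $t^{1-d}$.

For long range perturbations without damping, local decay with an $\e$-loss goes
back to \cite{Bouclet,BH}, and the loss was removed by Bouclet and Burq
\cite{BB}. The damped equation was treated with an $\e$-loss by Bouclet and
Royer \cite{BR}. Following the work of Royer \cite{Royer} on the Schr\"odinger
equation, Fahs and Royer \cite{FR} then compared $u$ with a free wave. Their
main result is the following theorem, for $\delta>d+\frac52$. We write
$L^{2,\delta}=L^2(\jx^{2\delta}dx)$, and $H^{1,\delta}$ is the space of
functions which belong to $L^{2,\delta}$ together with their gradient.

\begin{theorem}\label{th:main}
Assume \eqref{damping}, and let $\rho_1\in\,]0,\rho_0[$ and $\delta>d+\rho_1$.
Given $f\in H^{1,\delta}$ and $g\in L^{2,\delta}$, let $u$ solve \eqref{wave}
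and let $u_0$ solve the free wave equation with data $(wf,awf+wg)$. Then for all
$t\geq0$,
\[
\nr{u(t)-u_0(t)}_{L^{2,-\delta}}\leq
C\langle t\rangle^{-d-\rho_1}\nr f_{H^{1,\delta}}
+C\langle t\rangle^{1-d-\rho_1}\nr{af+g}_{L^{2,\delta}},
\]
where $C$ is independent of $f$, $g$ and $t$.
\end{theorem}

Thus $u_0$ is the asymptotic profile of $u$ in even dimensions, while in odd
dimensions $u$ decays locally faster than the even-dimensional rate.

As in \cite{FR}, we go through the resolvents. We set $b=aw$ and, for $z$ in
$\C_+=\{\Im z>0\}$,
\[
P(z)=-\Delta_G-izb-z^2w,\qquad R(z)=P(z)^{-1},\qquad R_0(z)=(-\Delta-z^2)^{-1}.
\]
Throughout the paper $z=\tau+i\mu$. In \cite{FR} the derivatives of $R(z)$ are
estimated uniformly up to the real axis. This takes a dissipative Mourre theory
with multiple commutators, a commutator calculus in rescaled Sobolev spaces, and
the high frequency estimates of \cite{BR}.

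We do not reprove these uniform estimates, because they are not needed. Since
$\rho_1<\rho_0$, a small power of $t$ may be lost, and the two bounds below are
sufficient although they blow up as $\mu\to0$. The first one will be used for
$|z|\leq t^{\e-1}$ and $\mu=1/t$, so that $|z|/\mu\leq t^\e$.

\begin{theorem}\label{th:low}
Let $\rho\in\,]0,\rho_0[$ and $\delta>\frac d2$. If $n$ is large enough, there
is $C$ such that for all $z\in\C_+$,
\[
\nr{\jx^{-\delta}\big(R^{(n)}(z)-R_0^{(n)}(z)\big)\jx^{-\delta}}_{\Lc(L^2)}
\leq C|z|^{d+\rho}\mu^{-n-2}.
\]
\end{theorem}

The second one covers all the remaining frequencies at once. A derivative in $z$
trivially costs $1/\mu$. On a ball $B(T)$ of radius $T\ll1/\mu$, and for
$|z|\gg\mu$, it costs a little less. The small gain is then repeated a large
number of times.

\begin{theorem}\label{th:high}
Assume \eqref{damping}. There is $\beta\in\,]0,\rho_0]$ such that for all
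$n\in\N$, $T\geq1$ and $0<\mu\leq1$,
\[
\nr{\one_{B(T)}R^{(n)}(z)\one_{B(T)}}_{\Lc(L^2)}
\leq\frac{C_n}{\mu|z|}\left(\frac1{|z|}+\frac{(\mu T)^\beta}{\mu}\right)^n .
\]
\end{theorem}

The tools are classical. The comparison with $R_0(z)$ and the choice of $u_0$
come from \cite{Royer,FR}. For Theorem \ref{th:low} we rescale as in
\cite{Bouclet,BR} and use Moser's test functions \cite{Moser}; Nash's inequality
plays a related role in \cite{BB}. Theorem \ref{th:high} starts from a Morawetz
multiplier \cite{Morawetz}, which gives a weak form of integrated local energy
decay (compare \cite{Kofroth}). We then use a real version of exterior scaling
\cite{Simon,Hunziker}. Trading derivatives in $z$ for dilations is the principle
behind \cite{JMP,Tataru}, and a generator of dilations cut off near the origin
is the conjugate operator of \cite{BB}. What shortens the proof here is that the
dilation only acts outside $B(T)$. It does not see the data, so no commutator
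with the weights has to be estimated.

Apart from textbook material, we quote only two results: the absence of positive
eigenvalues for $P$, and the basic properties of semiclassical measures. Both
are stated in Appendix \ref{sec:app}.

\subsection*{Plan of the paper}
Section \ref{sec:time} deduces Theorem \ref{th:main} from the two resolvent
bounds. Theorem \ref{th:low} is proved in Section \ref{sec:low}, and Theorem
\ref{th:high} in Sections \ref{sec:virial} and \ref{sec:dil}. The appendix
contains the compactness lemma through which \eqref{damping} enters.

\section{From the resolvent bounds to time decay}\label{sec:time}

We write $\nr\cdot$ for the norm of $L^2$. The constants implied by $\lesssim$
never depend on $z$, $t$, $T$ or the functions being estimated. Hardy's
inequality $\nr{|x|^{-1}v}\lesssim\nr{\nabla v}$ is used throughout. We fix
$\chi\in C_0^\infty(B(1);[0,1])$ equal to $1$ on $B(1/2)$.

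Let $\nabla_zv=(\nabla v,|z|v)$. We denote by $H^1_z$ the space $H^1$ with the
norm $\nr{\nabla_zv}$, and by $H_z^{-1}$ its dual. For $v\in H^1$,
\begin{equation}\label{energy}
\Re\big(i\bar z\langle P(z)v,v\rangle\big)
=\mu\int\big(G\nabla v\cdot\nabla\bar v+|z|^2w|v|^2\big)+|z|^2\int b|v|^2 .
\end{equation}
By the Lax--Milgram theorem, $R(z):H^{-1}\to H^1$ is well defined and
holomorphic on $\C_+$, with
\begin{equation}\label{trivial}
\nr{\nabla_zR(z)F}\lesssim\frac{|z|}\mu\nr F_{H_z^{-1}}\leq\frac1\mu\nr F .
\end{equation}
The constant depends only on the lower bounds for $G$ and $w$. By elliptic
regularity, $R(z)$ maps $H^k$ to $H^{k+2}$ for all $k\in\N$.

Let $u$ solve \eqref{wave} and set $h=af+g$. The function $\int_0^tu(s)\,ds$
solves the same equation with data $(0,f)$ and source $h$. The energy
inequalities for this function and for $u$ give
\begin{equation}\label{apriori}
\nr{u(t)}\lesssim\nr f+t\nr h,\qquad
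\nr{\partial_tu(t)}\lesssim\Nc:=\nr f_{H^1}+\nr h .
\end{equation}
The same bounds hold for $u_0$, whose data are $(wf,wh)$.

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Theorems \ref{th:low} and
\ref{th:high}]
By \eqref{apriori} and density, we can assume that $t\geq1$ and
$f,g\in C_0^\infty$. We fix $\rho\in\,]\rho_1,\rho_0[$ and $\e\in\,]0,1[$ such
that
\[
(d+3)\e\leq\rho-\rho_1\quad\text{and}\quad(1-\e)\delta\geq d+\rho_1,
\]
and we set $T=t^{1-\e}$, $\mu=1/t$.

\stepp We have $T^{-\delta}\leq t^{-d-\rho_1}$. By the first bound in
\eqref{apriori}, the contribution of the data $(1-\chi(\cdot/T))(f,g)$ satisfies
the required estimate, and so does the part of the norm coming from
$\{|x|\geq T\}$. Hence we can assume that $f$ and $g$ are supported in $B(T)$,
and it remains to estimate $u(t)-u_0(t)$ for
$\nr v_Y=\nr{\jx^{-\delta}v}_{L^2(B(T))}$.

\stepp Let $n\geq(2d+4)/(\e\beta)$ be so large that Theorem \ref{th:low} applies
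to $n-1$ and $n$. Here $\beta$ is such that Theorem \ref{th:high} holds for both
$R$ and $R_0$ (the free problem satisfies \eqref{damping}). We set
\[
V(s)=\one_{s>0}\,s^ne^{-\mu s}\big(u(s)-u_0(s)\big).
\]
The Laplace transforms $\int_0^\infty e^{izs}\,\cdot\,ds$ of $u$ and $u_0$ are
$R(z)w(h-izf)$ and $R_0(z)w(h-izf)$, so
\[
\hat V(\tau):=\int_\R e^{i\tau s}V(s)\,ds
=(-i\partial_z)^n\Big[\big(R(z)-R_0(z)\big)w(h-izf)\Big].
\]
By \eqref{apriori}, $V:\R\to L^2$ is Lipschitz with constant $O(t^n\Nc)$. We
compare $V(t)$ with its convolution by a Gaussian of width $\eta=t^{-d-1}$, and
get by Fourier inversion
\begin{equation}\label{fourier}
\nr{u(t)-u_0(t)}_Y\lesssim t^{-d-1}\Nc
+t^{-n}\int_\R e^{-\eta^2\tau^2}\nr{\hat V(\tau)}_Y\,d\tau .
\end{equation}

\stepp Let $r=t^{\e-1}\geq\mu$. For $|z|\leq r$, Theorem \ref{th:low} gives
\[
\nr{\hat V(\tau)}_Y\lesssim
r^{d+\rho}t^{n+2}\big(\nr h_{L^{2,\delta}}+r\nr f_{L^{2,\delta}}\big).
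\]
These frequencies thus contribute to \eqref{fourier} at most a constant times
\[
r^{d+\rho+1}t^2\big(\nr h_{L^{2,\delta}}+r\nr f_{L^{2,\delta}}\big)
\leq t^{1-d-\rho_1}\nr h_{L^{2,\delta}}+t^{-d-\rho_1}\nr f_{L^{2,\delta}} .
\]

\stepp For $|z|>r$ we have $|z|^{-1}\leq t^{1-\e\beta}=(\mu T)^\beta/\mu$.
Theorem \ref{th:high}, applied separately to $R$ and $R_0$, gives
\[
\nr{\hat V(\tau)}_Y\lesssim\frac t{|z|}\,t^{(1-\e\beta)n}(1+|z|)\Nc
\lesssim t^{2+(1-\e\beta)n}\Nc .
\]
The corresponding contribution to \eqref{fourier} is
$O(\eta^{-1}t^{2-\e\beta n}\Nc)=O(t^{-d-1}\Nc)$, and the theorem follows.
\end{proof}

\section{Elliptic regularity for low frequencies}\label{sec:low}

In this section we prove Theorem \ref{th:low}. Given $z\in\C_+$, we set $r=|z|$,
$\zeta=z/r$, $\kappa=r/\mu\geq1$ and
\[
\tilde G(x)=G(x/r),\qquad\tilde w(x)=w(x/r),\qquad\tilde b(x)=r^{-1}b(x/r).
\]
By \eqref{hyp}, for all $\sigma\in[0,\rho_0]$,
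\begin{equation}\label{coef}
|\tilde G-\Id|+|\tilde w-1|+|x|\,\tilde b\lesssim r^\sigma|x|^{-\sigma}.
\end{equation}
Let $\tilde R(\zeta)$ be the resolvent defined with these coefficients. It is
conjugate to $r^2R(r\zeta)$ by the dilation of ratio $r$. Hence for $q\geq2$,
with $q'$ the dual exponent,
\begin{equation}\label{scaling}
\nr{R^{(n)}(z)-R_0^{(n)}(z)}_{\Lc(L^{q'},L^q)}
=r^{d-\frac{2d}q-n-2}
\nr{\tilde R^{(n)}(\zeta)-R_0^{(n)}(\zeta)}_{\Lc(L^{q'},L^q)} .
\end{equation}
For the rest of the section $\tilde R$ and $R_0$ are evaluated at $\zeta$. All
the operators below preserve $H^\infty=\bigcap_kH^k\subset L^\infty$, and we
only apply them to such functions. For $q\geq2$ we set $X_q=L^2\cap L^q$ and
$q^*=\frac{qd}{d-2}$. The spaces $X_q$ decrease as $q$ grows.

The following lemma is one step of Moser's iteration. It does not require
$G-\Id$ to be small.

\begin{lemma}\label{lem:moser}
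Let $q\geq2$, $\sigma\in[0,1-\frac2q]$ and $m=1+|x|^{-\sigma}$. Assume that
$F_0,F_1\in H^\infty$ satisfy $|F_0|\leq(1+|x|^{-1})mv$ and $|F_1|\leq mv$ for
some $v\in X_q$. Then
\[
\nr{\tilde R(F_0+\divg F_1)}_{X_{q^*}}\lesssim\kappa\nr v_{X_q},
\]
and the same holds for $R_0$.
\end{lemma}

\begin{proof}
Let $y=\tilde R(F_0+\divg F_1)$. By \eqref{trivial} and the inequalities of
Hardy and H\"older,
\begin{equation}\label{L2}
\nr y_{H^1}\lesssim\kappa\nr{mv}\lesssim\kappa\nr v_{X_q}.
\end{equation}
For $q=2$ we conclude by the Sobolev embedding. For $q>2$, we set
\[
N^2=\int|y|^{q-2}\big(|\nabla y|^2+|y|^2\big).
\]
The inequalities of Sobolev and Hardy for $|y|^{q/2}$ give
\[
\nr y_{L^{q^*}}^{q/2}+\nr{(1+|x|^{-1})|y|^{q/2}}\lesssim N .
\]
We multiply the equation by $|y|^{q-2}\bar y$, integrate and take the real part.
We have
\[
\Re\big(\tilde G\nabla y\cdot\nabla(|y|^{q-2}\bar y)\big)
=|y|^{q-2}\big(\tilde G\nabla y\cdot\nabla\bar y
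+(q-2)\tilde G\nabla|y|\cdot\nabla|y|\big)
\]
and $\Re(-i\zeta\tilde b)\geq0$, so
\[
N^2\lesssim\nr y_{L^q}^q+\int|F_0||y|^{q-1}+\int|F_1||y|^{q-2}|\nabla y|
\lesssim\nr y_{L^q}^q+N\nr{mv|y|^{\frac q2-1}} .
\]
Since $m^{q/(q-2)}\lesssim1+|x|^{-1}$, H\"older's inequality bounds the last
norm by $C\nr v_{L^q}N^{1-2/q}$. Therefore
\[
\nr y_{L^{q^*}}\lesssim N^{2/q}\lesssim\nr y_{L^q}+\nr v_{L^q}.
\]
Interpolating $L^q$ between $L^2$ and $L^{q^*}$, we can replace $\nr y_{L^q}$ by
$\nr y$ on the right, and we conclude with \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
We fix $q$ so large that $\sigma:=\rho+\frac{2d}q\leq\min(\rho_0,1-\frac2q)$,
and $\ell\in\N$ such that $2(\frac d{d-2})^\ell\geq q$. Multiplication by
$\jx^{-\delta}$ maps $L^2$ to $L^{q'}$ and $L^q$ to $L^2$. By \eqref{scaling},
it is enough to prove that for $n\geq8\ell$,
\begin{equation}\label{goal}
\nr{\tilde R^{(n)}-R_0^{(n)}}_{\Lc(L^{q'},L^q)}\lesssim r^\sigma\kappa^{n+2}.
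\end{equation}
We have $\tilde R'=\tilde R(i\tilde b+2\zeta\tilde w)\tilde R$. By induction,
$\tilde R^{(n)}-R_0^{(n)}$ is a fixed linear combination of operators
\begin{equation}\label{words}
\tilde R\gamma_1\tilde R\cdots\gamma_k\tilde R
-R_0\gamma_1^0R_0\cdots\gamma_k^0R_0,\qquad\tfrac n2\leq k\leq n,
\end{equation}
where each pair $(\gamma_j,\gamma_j^0)$ is $(i\tilde b+2\zeta\tilde w,2\zeta)$
or $(2\tilde w,2)$.

\stepp We call \emph{chain of length $j$} a product of $j$ resolvents
($\tilde R$ or $R_0$) separated by factors $\gamma_i$, $\gamma_i^0$ or $1$. All
these factors are $O(1+|x|^{-1})$. By Lemma \ref{lem:moser} with $m=2$, a
resolvent with such a factor on its right is $O(\kappa)$ from $X_s$ to
$X_{s^*}$, for any $s\geq2$. Thus a chain of length $j$, possibly with one more
factor on its right, is $O(\kappa^j)$ on $X_q$, and also from $L^2$ to $X_q$ if
$j\geq\ell$.

The resolvents are symmetric for the bilinear pairing $\int v_1v_2$, so the
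transpose of a chain is a chain. A chain of length $j\geq\ell$ is therefore
$O(\kappa^j)$ from $L^{q'}$ to $L^2$. By composition, a chain of length
$j\geq2\ell$ is $O(\kappa^j)$ from $L^{q'}$ to $X_q$.

\stepp Next we check that
\begin{equation}\label{diff}
\nr{\tilde R(\gamma_j-\gamma_j^0)}_{\Lc(X_q)}\lesssim r^\sigma\kappa,\qquad
\nr{\tilde R-R_0}_{\Lc(X_q)}\lesssim r^\sigma\kappa^2 .
\end{equation}
The first bound follows from \eqref{coef} and Lemma \ref{lem:moser}. For the
second, let $y=R_0F$, so that $\nr y_{X_q}\lesssim\kappa\nr F_{X_q}$. Since
$y=(1-\Delta)^{-1}(F+(1+\zeta^2)y)$ and $\nabla(1-\Delta)^{-1}$ is the
convolution with an integrable kernel, $\nabla y$ satisfies the same bound. We
have
\[
(\tilde R-R_0)F=\tilde R\Big(\big(i\zeta\tilde b+\zeta^2(\tilde w-1)\big)y
+\divg(\tilde G-\Id)\nabla y\Big),
\]
and we apply Lemma \ref{lem:moser} with $v=Cr^\sigma(|y|+|\nabla y|)$.

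\stepp In the first product of \eqref{words}, we replace the $\gamma_j$ by the
scalars $\gamma_j^0$ one at a time, and then we do the same with the resolvents.
This writes \eqref{words} as
\[
\sum_{j=1}^kW_j(\gamma_j-\gamma_j^0)W_j'
+\gamma_1^0\cdots\gamma_k^0\sum_{j=0}^k\tilde R^j(\tilde R-R_0)R_0^{k-j},
\]
where $W_j$ and $W_j'$ are chains of total length $k+1$ whose resolvents are all
$\tilde R$. Since $k\geq4\ell$, in each term one of the two chains surrounding
the difference has length at least $2\ell$. Transposition preserves the norm of
$\Lc(L^{q'},L^q)$, so we can assume that it is the one on the right. It maps
$L^{q'}$ to $X_q$. The rest of the term is bounded on $X_q$ and provides a
factor $r^\sigma$, by \eqref{diff}. The total power of $\kappa$ is at most
$k+2\leq n+2$, which proves \eqref{goal}.
\end{proof}

\section{The virial estimate}\label{sec:virial}

From now on we assume \eqref{damping}. The goal of this section is to improve
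\eqref{trivial} by a small power of $\mu$ at the price of a small weight.

Small weights can be moved through $P(z)$. Indeed, let $\phi=\jx^{-\theta}$ with
$\theta\in\,]0,1]$. Then $|\nabla\phi|+\jx|\Delta_G\phi|\leq
C\theta\jx^{-1}\phi$ and
$[P(z),\phi]=-2G\nabla\phi\cdot\nabla-(\Delta_G\phi)$. By Hardy's inequality for
$\phi v$, we get for compactly supported $v\in H^2$
\begin{equation}\label{comm}
\begin{aligned}
\nr{\phi\nabla v}&\leq C\nr{\nabla(\phi v)},\\
\nr{\jx P(z)(\phi v)}&\leq\nr{\jx\phi P(z)v}+C\theta\nr{\nabla(\phi v)},
\end{aligned}
\end{equation}
where $C$ does not depend on $\theta$.

We also need the following compactness lemma, proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:compact}
Let $r_k\geq c>0$, and let $y_k\in H^2$ be bounded in $L^2$. If
$r_k^{-1}\nr{(P-r_k^2)y_k}\to0$ and $\nr{ay_k}\to0$, then $y_k\to0$ in
$L^2_{\rm loc}$.
\end{lemma}

\begin{proposition}\label{prop:virial}
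For $z\in\C_+$ and compactly supported $v\in H^2$,
\[
\nr{\nabla_zv}\lesssim E_z(v):=\nr{\jx P(z)v}+\mu|z|\nr{\jx v}.
\]
\end{proposition}

\begin{proof}
By density we can assume that $v\in C_0^\infty$.

\stepp Let $L_z=-\Delta_G-|z|^2w$ and $Av=x\cdot\nabla v+\frac{d-1}2v$.
Integration by parts gives the virial identity
\[
2\Re\langle L_zv,Av\rangle
=\int(G-x\cdot\nabla G)\nabla v\cdot\nabla\bar v
+|z|^2\int(w+x\cdot\nabla w)|v|^2 .
\]
The right-hand side is at least
$\nr{\nabla_zv}^2-C\nr{\jx^{-\rho_0/2}\nabla_zv}^2$. For the left-hand side we
use $\nr{\jx^{-1}Av}\lesssim\nr{\nabla v}$ and, since
$\big||z|^2-z^2\big|=2\mu|z|$,
\begin{equation}\label{Lz}
|L_zv|\leq|P(z)v|+2\mu|z|w|v|+|z|b|v| .
\end{equation}
As $\jx b\lesssim\jx^{-\rho_0}$, we obtain
\begin{equation}\label{vir1}
\nr{\nabla_zv}\lesssim E_z(v)+\nr{\jx^{-\rho_0/2}\nabla_zv}.
\end{equation}

\stepp For $y\in C_0^\infty$, the real part of $\langle P(z)y,y\rangle$ and
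Hardy's inequality give
$\nr{\nabla y}\lesssim\nr{\jx P(z)y}+|z|\nr y$. We take $y=\phi v$, with
$\theta\leq\rho_0/2$ so small that the last term in \eqref{comm} can be
absorbed. This yields $\nr{\phi\nabla_zv}\lesssim E_z(v)+|z|\nr{\phi v}$, and
then $\nr{\nabla_zv}\lesssim E_z(v)+|z|\nr{\phi v}$ by \eqref{vir1}. Since
$\phi\to0$ at infinity, there is a fixed ball $B$ such that
\begin{equation}\label{vir2}
\nr{\nabla_zv}\lesssim E_z(v)+|z|\nr v_{L^2(B)} .
\end{equation}

\stepp Assume that the proposition fails. Then there are $z_k$ and $v_k$ with
$\nr{\nabla_{z_k}v_k}=1$ and $E_{z_k}(v_k)\to0$. Let $r_k=|z_k|$ and
$y_k=r_kv_k$, so that $\nr{y_k}\leq1$. For large $k$, \eqref{vir2} and Hardy's
inequality give
\[
1\lesssim\nr{y_k}_{L^2(B)}\lesssim r_k .
\]
By \eqref{energy} we have $\int b|y_k|^2\leq\nr{P(z_k)v_k}\nr{y_k}\to0$, so
$\nr{ay_k}\to0$. Then \eqref{Lz} gives
$r_k^{-1}\nr{(P-r_k^2)y_k}=\nr{w^{-1}L_{z_k}v_k}\to0$. This contradicts Lemma
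\ref{lem:compact}.
\end{proof}

\begin{proposition}\label{prop:weight}
There is $\beta\in\,]0,\rho_0]$ such that for $0<\mu\leq1$ and $F\in L^2$,
\[
\nr{\jx^{-\beta}\nabla_zR(z)F}\lesssim\mu^{\beta-1}\nr F .
\]
\end{proposition}

\begin{proof}
Let $y=R(z)F$ and $v=\chi(\mu x)y$. We have
$|[P(z),\chi(\mu x)]y|\lesssim\mu(|\nabla y|+\jx^{-1}|y|)$, so by Hardy's
inequality and \eqref{trivial},
\[
\nr{P(z)v}+\mu|z|\nr v\lesssim\nr F+\mu\nr{\nabla_zy}\lesssim\nr F .
\]
We apply Proposition \ref{prop:virial} to $\jx^{-\beta}v$, with $\beta$ so small
that the last term in \eqref{comm} can be absorbed. Since $\jx\leq2/\mu$ on the
support of $v$, we get
\[
\nr{\jx^{-\beta}\nabla_zv}\lesssim
\nr{\jx^{1-\beta}P(z)v}+\mu|z|\nr{\jx^{1-\beta}v}\lesssim\mu^{\beta-1}\nr F .
\]
This is the required bound on $B(1/(2\mu))$, where $v=y$. Outside this ball we
have $\jx^{-\beta}\lesssim\mu^\beta$, and \eqref{trivial} is enough.
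\end{proof}

\section{Exterior dilations}\label{sec:dil}

In the free case, a dilation turns $R_0(\lambda z)$ into a multiple of $R_0(z)$.
We perform this dilation outside $B(T)$ only. The operator then changes by terms
which decay for $|x|\gg T$, and Proposition \ref{prop:weight} applies to them.

\begin{proof}[Proof of Theorem \ref{th:high}]
Let $\beta$ be given by Proposition \ref{prop:weight}. We set
\[
\omega=\langle x/T\rangle^{-\beta},\qquad
\Lambda=1+\frac{|z|}\mu(\mu T)^\beta .
\]

\stepp We first prove that for $F\in H^{-1}$,
\begin{equation}\label{gain}
\nr{\omega\nabla_zR(z)F}\lesssim\Lambda\nr F_{H_z^{-1}} .
\end{equation}
Let $y=R(i|z|)F$. Then $R(z)F=y+R(z)F'$, where
\[
F'=\big(P(i|z|)-P(z)\big)y=(|z|+iz)by+(|z|^2+z^2)wy .
\]
We have $\nr{\nabla_zy}\lesssim\nr F_{H_z^{-1}}$ by \eqref{trivial}, and
$\nr{F'}\lesssim|z|\nr{\nabla_zy}$ by Hardy's inequality. Since
$\omega\leq\min(1,T^\beta\jx^{-\beta})$, \eqref{gain} follows from Proposition
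\ref{prop:weight} applied to $F'$.

\stepp For real $\lambda$ we set
\[
\Phi_\lambda(x)=x+(\lambda^{-1}-1)\Big(1-\chi\Big(\frac x{2T}\Big)\Big)x .
\]
For $\lambda$ in a neighborhood of $1$ independent of $T$, we have
$|D\Phi_\lambda-\Id|\leq\frac12$, so $\Phi_\lambda$ is a diffeomorphism of
$\R^d$. It is the identity on $B(T)$, and $\Phi_\lambda(x)=x/\lambda$ for
$|x|\geq2T$. With $J_\lambda=\det D\Phi_\lambda$, we define
$P_\lambda=-\divg G_\lambda\nabla-izb_\lambda-z^2w_\lambda$ by
\begin{gather*}
G_\lambda=\lambda^{d-2}J_\lambda(D\Phi_\lambda)^{-1}(G\circ\Phi_\lambda)
(D\Phi_\lambda)^{-\top},\\
b_\lambda=\lambda^{d-1}J_\lambda\,b\circ\Phi_\lambda,\qquad
w_\lambda=\lambda^dJ_\lambda\,w\circ\Phi_\lambda .
\end{gather*}
Then $P_1=P(z)$. A change of variables gives, for $v_1,v_2\in H^1$,
\[
\big\langle P_\lambda(v_1\circ\Phi_\lambda),v_2\circ\Phi_\lambda\big\rangle
=\lambda^{d-2}\langle P(\lambda z)v_1,v_2\rangle .
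\]
As $\Phi_\lambda$ is the identity on $B(T)$, it follows that
\begin{equation}\label{conj}
\one_{B(T)}R(\lambda z)\one_{B(T)}
=\lambda^{d-2}\one_{B(T)}P_\lambda^{-1}\one_{B(T)} .
\end{equation}

\stepp The derivatives of $D\Phi_\lambda$ in $\lambda$ are bounded uniformly in
$T$. Those of $\Phi_\lambda$ are $O(|x|)$, and $|\Phi_\lambda(x)|\geq|x|/2$. By
\eqref{hyp}, the derivatives in $\lambda$ of $G_\lambda$, $w_\lambda$ and
$\jx^{1+\rho_0}b_\lambda$ are thus uniformly bounded. For $|x|\geq2T$ we have
moreover $G_\lambda(x)=G(x/\lambda)$ and $w_\lambda(x)=w(x/\lambda)$, whose
derivatives in $\lambda$ are $O(\jx^{-\rho_0})$. Altogether, for $j\geq1$,
\[
|\partial_\lambda^jG_\lambda|+|\partial_\lambda^jw_\lambda|
+\jx|\partial_\lambda^jb_\lambda|\lesssim\omega .
\]
In particular $P_\lambda$ is a smooth function of $\lambda$ with values in
$\Lc(H^1,H^{-1})$. Let $Q_j=\partial_\lambda^jP_\lambda|_{\lambda=1}$. Using
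Hardy's inequality for $v_2$ in the damping term, we get
$|\langle Q_jv_1,v_2\rangle|\lesssim\nr{\omega\nabla_zv_1}\nr{\nabla_zv_2}$.
With \eqref{gain}, this gives
\begin{equation}\label{QR}
\nr{Q_jR(z)}_{\Lc(H_z^{-1})}\lesssim\Lambda .
\end{equation}

\stepp We differentiate \eqref{conj} $n$ times at $\lambda=1$. Then
$z^n\one_{B(T)}R^{(n)}(z)\one_{B(T)}$ is a fixed linear combination of operators
\[
\one_{B(T)}R(z)\,Q_{j_1}R(z)\cdots Q_{j_k}R(z)\one_{B(T)},\qquad
0\leq k\leq n,\quad j_1,\dots,j_k\geq1 .
\]
The embeddings $L^2\subset H_z^{-1}$ and $H_z^1\subset L^2$ have norms at most
$|z|^{-1}$. By \eqref{trivial} and \eqref{QR}, each of these operators is
$O(\Lambda^n/(\mu|z|))$ on $L^2$. Dividing by $|z|^n$ completes the proof.
\end{proof}

\appendix

\section{Proof of the compactness lemma}\label{sec:app}

We follow the contradiction argument of \cite{Lebeau,Burq}. It rests on two
known facts.

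\begin{enumerate}
\item[(a)] Under \eqref{hyp}, the operator $P$ has no positive eigenvalue in
$L^2$ (Koch and Tataru \cite{KT}; this is also an input of the Mourre estimates
in \cite{BB,FR}).
\item[(b)] Let $r_k\to\infty$, and let $y_k\in H^2$ be bounded in $L^2$ with
$\nr{(r_k^{-2}P-1)y_k}=o(r_k^{-1})$. After extracting a subsequence, there is a
finite non-negative measure $\nu$ on $p^{-1}(1)$, invariant under the classical
flow, such that
\[
\int\varphi w|y_k|^2\,dx\longrightarrow\int\varphi(x)\,d\nu(x,\xi)
\quad\text{for all }\varphi\in C_0^\infty(\R^d).
\]
\end{enumerate}
Fact (b) is \cite[Theorems 5.2--5.4]{Zworski} applied to $w^{1/2}y_k$, with
semiclassical parameter $r_k^{-1}$. Indeed, $r_k^{-2}w^{1/2}Pw^{-1/2}$ is the
Weyl quantization of $p$ up to $O(r_k^{-2})$ in $\Lc(L^2)$. Test symbols
independent of $\xi$ are allowed because $r_k^{-1}\nabla y_k$ is bounded in
$L^2$.

\begin{proof}[Proof of Lemma \ref{lem:compact}]
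It is enough to argue along subsequences. If $r_k\to r\in\,]0,\infty[$, then
$y_k$ is bounded in $H^2$. Any weak limit solves $Py=r^2y$, so it vanishes by
(a). We conclude with Rellich's theorem.

If $r_k\to\infty$, we have to show that the measure $\nu$ given by (b) is zero.
Since $\nr{ay_k}\to0$, the open set $\{a>0\}$ is $\nu$-negligible. By
invariance, almost every trajectory avoids it at all rational times, hence at
all times.

On the other hand, \eqref{hyp} gives $|\dot x|\gtrsim1$ and
$|\ddot x|\lesssim\jx^{-1-\rho_0}$ along the trajectories in $p^{-1}(1)$. Thus
$\frac{d^2}{dt^2}|x(t)|^2>0$ whenever $|x(t)|$ exceeds some fixed $M$, and
$|x(t)|$ has no local maximum larger than $M$. By Poincar\'e's recurrence
theorem, almost every trajectory satisfies $|x(t)|\leq|x(0)|+1$ for arbitrarily
large positive and negative times. It is then bounded by $\max(M,|x(0)|+1)$.

So almost every trajectory is bounded and avoids $\{a>0\}$. By \eqref{damping},
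$\nu=0$.
\end{proof}

\end{document}
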